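\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact and improved noise thresholds for genuine multipartite nonlocality of Greenberger-Horne-Zeilinger-class states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much white noise the generalized GHZ (gGHZ) states $\cos\theta|0\dots0\rangle+\sin\theta|1\dots1\rangle$ tolerate before they stop being genuinely multipartite nonlocal, allowing any number of two-outcome measurements. Under Svetlichny's definition we find the critical visibility exactly. It is $1/\sqrt2$ for the GHZ state of any number $n\geq3$ of qubits, and $1/(\sqrt2\sin2\theta)$ for three qubits with $38^\circ\leq\theta\leq45^\circ$. The proof is an explicit hybrid model, so no Bell inequality with such measurements improves on Svetlichny's for these states. Under the nonsignaling definition, additional settings do help. We derive three inequalities that strictly lower the known three-qubit threshold for every $0<\theta\leq38.5^\circ$.
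\end{abstract}

\maketitle

\section{Introduction}

A Bell violation among many observers may be the work of only two of them. The nonlocality is called genuinely multipartite if it cannot be explained by splitting the observers into two groups $\Gamma$ and $\bar\Gamma$, that is, if the outcomes $\mathbf a$ and settings $\mathbf x$ admit no hybrid model
\begin{equation}
P(\mathbf a|\mathbf x)=\sum_\Gamma\int dq_\Gamma(\lambda)\,P_\lambda(\mathbf a_\Gamma|\mathbf x_\Gamma)\,P_\lambda(\mathbf a_{\bar\Gamma}|\mathbf x_{\bar\Gamma}).
\label{hybrid}
\end{equation}
Svetlichny \cite{Svet} allows arbitrary distributions within each group. One may instead require them to be time ordered or, more restrictively, nonsignaling \cite{Gallego,Bancal}.

The usual benchmark for these notions is the noisy gGHZ state
\begin{equation}
\rho=p\,|\mathcal G\rangle\langle\mathcal G|+(1-p)\frac{I}{2^n},\qquad
|\mathcal G\rangle=\cos\theta\,|0\rangle^{\otimes n}+\sin\theta\,|1\rangle^{\otimes n},
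\end{equation}
with $0<\theta\leq45^\circ$. We write $S=\sin2\theta$. Let $p_{\rm NS}\leq p_{\rm TO}\leq p_{\rm Sv}$ be the largest visibilities at which every experiment on one copy of $\rho$, with any finite number of two-outcome measurements, has a nonsignaling, time-ordered, or Svetlichny model, respectively. All projective qubit measurements are included.

Svetlichny's inequality gives $p_{\rm Sv}\leq1/(\sqrt2S)$ for $n=3$ \cite{Ghose}. Its $n$-party version gives $p_{\rm Sv}\leq1/\sqrt2$ at $\theta=45^\circ$ \cite{Collins,Seevinck}. Barasi\'nski \emph{et al.} \cite{Source}, extending Ref.~\cite{Mukherjee}, optimized all 185 classes of two-setting tripartite inequalities of Ref.~\cite{Bancal}. They obtained the threshold
\begin{equation}
p_0=\begin{cases}
1/I^{\max}_{10} & \theta<14.94^\circ,\\
3/(1+2\sqrt{1+S^2}) & 14.94^\circ\leq\theta<29.5^\circ,\\
1/(\sqrt2S) & 29.5^\circ\leq\theta\leq45^\circ,
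\end{cases}
\label{old}
\end{equation}
where $I_{10}^{\max}$ is recalled in Appendix~\ref{appB}. It bounds both $p_{\rm NS}$ and $p_{\rm TO}$ from above.

Without noise, the nonsignaling case is now settled. Every genuinely entangled pure state is genuinely nonlocal, for three parties \cite{Yu} and in general \cite{Li}. Much less is known with noise. Pandit \emph{et al.} \cite{Pandit} found numerically that up to six settings per party do not lower the value $1/\sqrt2$ for the three-qubit GHZ state. Such evidence is not conclusive, since for the two-qubit Werner state the same value was first beaten with hundreds of settings \cite{Vertesi}. The best model known to us that covers all projective measurements on the three-qubit GHZ state reaches $p=1/2$ \cite{DIEW}; see also Ref.~\cite{Zhu}.

This leaves two questions. (i) Can more settings lower Eq.~\eqref{old}? (ii) Can a threshold be proved optimal for all measurement settings? We answer (i) for the nonsignaling definition in Sec.~\ref{secNS}, where we show that
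\begin{equation}
p_{\rm NS}<p_0\qquad\text{for } n=3,\quad 0<\theta\leq38.5^\circ .
\label{strict}
\end{equation}
Our main result, proved in Secs.~\ref{secSetup} and \ref{secExact}, answers (ii):
\begin{align}
p_{\rm Sv}&=\frac1{\sqrt2\sin2\theta}&&\text{for } n=3,\quad 38^\circ\leq\theta\leq45^\circ,\label{main3}\\
p_{\rm Sv}&=\frac1{\sqrt2}&&\text{for every } n\geq3,\quad\theta=45^\circ.\label{mainn}
\end{align}

\section{Nonlocality of gGHZ states under the nonsignaling principle}
\label{secNS}

Let party $i$ measure along the unit vector $(r_i\cos\phi_i,r_i\sin\phi_i,z_i)$, with $r_i\geq0$, and obtain $a_i=\pm1$. Put $\zeta_i=z_ia_i$. For a set $\Gamma$ of parties define
\[
Q^\pm_\Gamma=\prod_{i\in\Gamma}(1\pm\zeta_i),\qquad R_\Gamma=\prod_{i\in\Gamma}r_i,\qquad
\sigma_\Gamma=\prod_{i\in\Gamma}a_i,\qquad\phi_\Gamma=\sum_{i\in\Gamma}\phi_i .
\]
Note that $Q_\Gamma^+Q_\Gamma^-=R_\Gamma^2$. With $V$ the set of all parties, the quantum probabilities are
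\begin{equation}
2^nP=p\,(\cos^2\!\theta\;Q_V^++\sin^2\!\theta\;Q_V^-)+1-p+pS\,R_V\,\sigma_V\cos\phi_V .
\label{born}
\end{equation}

In this section there are three parties $A,B,C$. For an integer $N$, each of them has the following settings:
\begin{itemize}
\item a setting $Z$ along the $z$ axis;
\item equatorial settings $E_0,\dots,E_{N-1}$, where $E_k$ has azimuth $k\pi/N$, and $E_{k+N}$ stands for $-E_k$;
\item tilted settings $K_j$ ($j$ modulo $2N$), with common components $(r,z)$ and azimuths $(j-\frac12)\pi/N$.
\end{itemize}
We use the combinations $O_j=(K_j-K_{j+N})/2$ and $T=\frac1{2N}\sum_jK_j$. As an argument of a probability, $T$ means a uniformly chosen $K_j$. The three inequalities below hold for every nonsignaling hybrid model, whatever the devices do (see Appendix~\ref{appA}).

The first one is modeled on the 10th facet of Ref.~\cite{Bancal}. It has $N=1$ and reads
\begin{align}
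|\av{E_0O_0O_0}|\leq{}&4P({+}{-}{-}|ZTT)+2P({-}{+}{-}|ZTT)+2P({-}{-}{+}|ZTT)\nonumber\\
&+P({-}{+}{-}|ZZT)+P({+}{-}{+}|ZZT)+P({-}{-}{+}|ZTZ)+P({+}{+}{-}|ZTZ).
\label{J1}
\end{align}
By Eq.~\eqref{born}, $\rho$ violates it when $pD(z)>\frac32(1-p)$, where
\begin{equation}
D(z)=(S-\sin^2\theta)(1-z^2)-\cos^2\theta\,(1-z)^2 .
\label{D}
\end{equation}
The best choice is $z=\cos^2\theta/(S+\cos2\theta)$.

The other two inequalities combine the structure of the 99th facet with chained settings \cite{BC}. Define
\[
W_A=\frac1{2N^2}\sum_{k,l=0}^{N-1}\av{(O^A_{-k-l}+O^A_{1-k-l})E^B_kE^C_l},
\]
and define $W_B,W_C$ by permuting the parties. Let $W$ be the mean of these three quantities. Let $M_{ZT}$ and $M_{ZZ}$ be the means of $\av{Z^iT^j}$ and $\av{Z^iZ^j}$ over ordered pairs of distinct parties. Then
\begin{align}
M_{ZT}+W&\leq1&&(N=3),\label{J2}\\
M_{ZT}+2W+\tfrac14M_{ZZ}&\leq\tfrac{17}{12}&&(N=2).\label{J3}
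\end{align}
For $\rho$ we have $M_{ZT}=pz$, $M_{ZZ}=p$ and $W=pSr\cos(\pi/2N)$. Maximizing over $r^2+z^2=1$, the three inequalities give $p_{\rm NS}\leq\min\{p_1,p_2,p_3\}$, with
\begin{equation}
p_1=\left[1+\frac{2(S-\sin^2\theta)^2}{3(S+\cos2\theta)}\right]^{-1},\qquad
p_2=\frac1{\sqrt{1+\frac34S^2}},\qquad
p_3=\frac{17}{3+12\sqrt{1+2S^2}} .
\label{new}
\end{equation}

Each of these beats one branch of Eq.~\eqref{old}. For $p_1$ and the first branch, see Appendix~\ref{appB}. For the second branch, concavity gives $(1+2\sqrt{1+S^2})/3\leq\sqrt{1+2S^2/3}<1/p_2$. For the third, put $x=\sqrt2S$. Then $p_3<1/x$ is equivalent to $145x^2-102x-135<0$, which holds up to $x=1.3787$, whereas $\sqrt2\sin77^\circ<1.378$. This proves Eq.~\eqref{strict}. Table~\ref{tab} lists sample values.

\begin{table}[h]
\caption{Visibilities above which the three-qubit gGHZ state is known to be genuinely nonlocal in the nonsignaling sense. The value of $p_0$ at $10^\circ$ comes from the polynomial fit in Ref.~\cite{Source}.}
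\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\theta$&$10^\circ$&$15^\circ$&$20^\circ$&$25^\circ$&$30^\circ$&$35^\circ$\\ \hline
Eq.~\eqref{old}&0.956&0.927&0.888&0.852&0.816&0.752\\
Eq.~\eqref{new}&0.952&0.916&0.874&0.822&0.774&0.740
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Setup of the hybrid model}
\label{secSetup}

The upper bounds in Eqs.~\eqref{main3} and \eqref{mainn} are the known ones quoted above. For the lower bounds it suffices to reproduce Eq.~\eqref{born} at $pS=1/\sqrt2$ with a Svetlichny model. Smaller $p$ follows by mixing with random outputs. General two-outcome measurements follow because, on a qubit, they are mixtures of projective measurements and constant outputs.

In each run one party is alone and the others form a group. From now on $Q^\pm$, $R$, $\sigma$ and $\phi$ without a subscript refer to the group, and a bar denotes the uniform average over the group's outcome strings. We need two tools.

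The first is a variant of Krivine's model for planar correlations \cite{Krivine,AGT}, in which we keep track of how often one side's output is actually needed.

\medskip\noindent\textbf{Lemma 1} (Appendix~\ref{appC}). \emph{There are functions $h(\alpha)\in\{\pm1\}$ and $f(u,\beta)\in[-1,1]$, for $0\leq u\leq1$, which depend on a shared variable $\lambda$ and satisfy}
\begin{equation}
\E[h(\alpha)f(u,\beta)]=\frac u{\sqrt2}\cos(\alpha+\beta),\qquad
\E|f(u,\beta)|\leq\eta(u):=\max\Big\{\frac u{\sqrt2},\,1.375u-0.555\Big\}.
\label{planar}
\end{equation}
\emph{Both are proportional to an independent fair sign $\epsilon$ contained in $\lambda$.}

\medskip
Since $\eta(1)=0.82$, the side that uses $f$ is idle in at least $18\%$ of the runs, even when Svetlichny's inequality is saturated. The second tool uses the idle runs to produce the correlations along $z$.

\medskip\noindent\textbf{Lemma 2} (Appendix~\ref{appD}). \emph{Let $F,G\in[-1,1]$ depend on $\lambda$ and be proportional to $\epsilon$. Let $F$ and a number $v$ be functions of the lone party's setting. Let $G$, and two functions $X,Y$ of the group's outcomes, depend on the group's settings. Suppose that $v,X,Y$ do not depend on $\lambda$, that $\overline X=1$, that $\overline Y$ is the same for all settings, and that}
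\begin{equation}
\text{(a) }\ |v|\leq1-\E|F|,\qquad
\text{(b) }\ X\geq\E\max\{|Y|,|G|\},\qquad
\text{(c) }\ \overline{|Y\pm G\sigma|}\leq1\ \text{ for all }\lambda .
\end{equation}
\emph{Then, with $a$ the lone party's outcome, there is a Svetlichny model for}
\begin{equation}
2^nP=X+a\,vY+a\,\sigma\,\E[FG].
\label{out}
\end{equation}

\section{Exact thresholds}
\label{secExact}

The lone party $j$ is always chosen uniformly at random. We check conditions (a) and (b) here, and condition (c) in Appendix~\ref{appE}.

\subsection{Three qubits}

Let $p=1/(\sqrt2S)$, and put $m=p\cos2\theta$, $\mu=3m/2$ and $k=3(3p-1)/4$. For $38^\circ\leq\theta\leq45^\circ$,
\begin{equation}
0\leq m<0.177,\qquad0\leq\mu<0.266,\qquad0.84<k<0.89 .
\label{range}
\end{equation}
Take $v=2z_j/3$ and
\[
X=\tfrac12[(1+m)Q^++(1-m)Q^-],\qquad Y=\tfrac12[(\mu+k)Q^++(\mu-k)Q^-].
\]
A shared coin, included in $\lambda$, selects
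\[
(F,G)=\begin{cases}\big(f(r_j,\phi_j),\,R\,h(\phi)\big)&\text{with probability }8/9,\\
\big(r_jh(\phi_j),\,R\,f(1,\phi)\big)&\text{with probability }1/9.\end{cases}
\]
Then $\E[FG]=R_V\cos\phi_V/\sqrt2$. Averaging $X+a_jvY$ over $j$ gives
\[
1+m(\zeta_1+\zeta_2+\zeta_3)+\tfrac13\big(1+\tfrac43k\big)(\zeta_1\zeta_2+\zeta_1\zeta_3+\zeta_2\zeta_3)+m\,\zeta_1\zeta_2\zeta_3 .
\]
The pair coefficient equals $p$, so Eq.~\eqref{out} reproduces Eq.~\eqref{born}.

For (a), we have $\E|F|\leq[8\eta(r_j)+r_j]/9$. The two branches of $\eta$ are covered by
\[
\tfrac23|z_j|+0.74\,r_j<0.997,\qquad
\tfrac23|z_j|+\tfrac43r_j-0.493\leq\tfrac{\sqrt{20}}3-0.493<1 .
\]
For (b), note that $|G|\leq R$ and $\E|G|\leq0.98R$. By convexity,
\[
\E\max\{|Y|,|G|\}\leq0.98\max\{|Y|,R\}+0.02|Y| .
\]
It therefore suffices to show $X\geq|Y|$ and $X\pm0.02Y\geq0.98R$. By Eq.~\eqref{range}, the coefficients of $Q^+$ and $Q^-$ in $X+tY$ are positive for $|t|\leq1$, which gives the first claim. The arithmetic-geometric mean inequality then yields
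\[
X+tY\geq R\sqrt{(1+t\mu)^2-(m+tk)^2}.
\]
The radicand exceeds $1-0.195^2$ for $t=0.02$, and $0.994^2-0.161^2$ for $t=-0.02$. Both numbers exceed $0.961>0.98^2$. This proves Eq.~\eqref{main3}.

\subsection{Four qubits}

From here on $\theta=45^\circ$ and $p=1/\sqrt2$. Let $e_1,e_2,e_3$ be the elementary symmetric polynomials in the three $\zeta_i$ of the group, and let $y=2(\sqrt2-1)$. Take
\[
F=f(r_j,\phi_j),\quad G=R\,h(\phi),\quad v=z_j/\sqrt2,\quad X=1+ye_2,\quad Y=ye_1+e_3 .
\]
After averaging over $j$, each pair $\zeta_i\zeta_l$ has coefficient $y(1+1/\sqrt2)/2=p$, and $\zeta_1\zeta_2\zeta_3\zeta_4$ also has coefficient $p$. This is Eq.~\eqref{born}.

Condition (a) holds because $(|z_j|+r_j)/\sqrt2\leq1$ and $\sqrt{1/2+1.375^2}-0.555<1$. Condition (b) holds because $X\pm Y=yQ^\pm+(1-y)(1\pm e_3)\geq0$ and $X\geq yR+1-y\geq R$.

\subsection{Five or more qubits}

Now the lone party produces its full correlation along $z$ and gives up some equatorial amplitude in exchange. The loss is repaid in the runs that simulate white noise. Put
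\[
\ell=\frac{1+\sqrt2}2,\qquad\delta_i=\min\{r_i,\ell(1-r_i)\},\qquad w=\frac py,\qquad\gamma=\frac w{(1-w)(n-1)},
\]
where $y=1$ for $n=5$ and $y=15/17$ for $n\geq6$. In both cases $\gamma\ell<0.98$. We mix two instances of Lemma 2.

With probability $w$ we use
\begin{equation}
F=f(r_j-\delta_j,\phi_j),\quad G=R\,h(\phi),\quad v=z_j,\quad
X=y\,\frac{Q^++Q^-}2+1-y,\quad Y=y\,\frac{Q^+-Q^-}2 .
\label{first}
\end{equation}
Condition (b) holds because $X\pm Y\geq0$ and $X\geq yR+1-y\geq R$. Condition (a) is trivial if $\delta_j=r_j$. Otherwise $r_j-\delta_j=(1+\ell)r_j-\ell$, and the two branches of $\eta$ give
\begin{align*}
|z_j|+\frac{(1+\ell)r_j-\ell}{\sqrt2}&\leq\frac{\sqrt{2+(1+\ell)^2}-\ell}{\sqrt2}=1,\\
|z_j|+0.82-1.375(1+\ell)(1-r_j)&\leq0.82+|z_j|-\tfrac32z_j^2\leq0.82+\tfrac16<1 .
\end{align*}

With probability $1-w$ we use $X=1$, $Y=0$, $v=0$, $F=f(r_j,\phi_j)$ and $G=R'h(\phi)$, where
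\[
R'=R+\gamma\sum_{i\neq j}\delta_i\prod_{l\neq i,j}r_l\ \leq\ \prod_{i\neq j}(r_i+\gamma\delta_i)\ \leq\ 1 .
\]
Here (a)--(c) are immediate.

The phase-independent part of the mixture is $p(Q_V^++Q_V^-)/2+1-p$. The coefficient of $\sigma_V\cos\phi_V/\sqrt2$ is
\[
\frac1n\sum_j\Big[R_V-w\,\delta_jR_{V\setminus j}+\frac w{n-1}\sum_{i\neq j}\delta_iR_{V\setminus i}\Big]=R_V .
\]
This is again Eq.~\eqref{born}, and Eq.~\eqref{mainn} follows.

\subsection{Consequences for the other two definitions}

For $n=3$ and $38^\circ\leq\theta\leq38.5^\circ$, Eqs.~\eqref{strict} and \eqref{main3} give $p_{\rm NS}<p_{\rm Sv}$. Hence some three-qubit states are genuinely nonlocal in the nonsignaling sense, although they have a Svetlichny model for all two-outcome measurements. Reference~\cite{Li} obtains such a separation for pure states and general measurements, but with four or more parties.

Lemma 1 also gives a nonsignaling model for the three-qubit GHZ state. Let $\omega$ be a shared fair sign, and let the lone party respond as in Eq.~\eqref{lone} with $F=f(r_j,\phi_j)$ and $v=z_j/\sqrt2$. For $0\leq\kappa\leq1$, let the pair use
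\[
4P=\tfrac12[(1+\omega\kappa)Q^++(1-\omega\kappa)Q^-]+\sqrt{1-\kappa^2}\,R\,\sigma\,h(\phi).
\]
This is nonnegative because $Q^+Q^-=R^2$, and each party's marginal depends only on its own setting. After averaging, the terms $\zeta_i\zeta_l$ have coefficient $(1+\sqrt2\kappa)/3$, the phase term has coefficient $\sqrt{(1-\kappa^2)/2}$, and all other correlators vanish. Equating the two coefficients gives
\begin{equation}
0.591<\frac{3+\sqrt{22}}{13}\leq p_{\rm NS}\leq p_{\rm TO}\leq\frac1{\sqrt2}\qquad(n=3,\ \theta=45^\circ),
\label{bracket}
\end{equation}
which raises the lower bound $1/2$ implied by Ref.~\cite{DIEW}.

\section{Conclusions}

Among all tests of Svetlichny nonlocality with two-outcome measurements, Svetlichny's two-setting inequality tolerates the most white noise. This holds for GHZ states of any size and for three-qubit gGHZ states with $\theta\geq38^\circ$. For every smaller angle, additional settings lower the threshold of Ref.~\cite{Source} in the nonsignaling sense. At $\theta=30^\circ$, for example, the tolerated noise grows from $18.4\%$ to $22.6\%$.

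Several cases remain open. Inequalities \eqref{J1}, \eqref{J2} and \eqref{J3} are proved for nonsignaling groups only, and we do not claim that they are optimal. For time-ordered models our only improvement is the lower bound in Eq.~\eqref{bracket}. We have not determined $p_{\rm Sv}$ below $38^\circ$, and our models do not cover general measurements with three or more outcomes.

\appendix

\section{}
\label{appA}

We prove inequalities \eqref{J1}, \eqref{J2} and \eqref{J3}. By convexity we may assume that one party is deterministic and the other two share a nonsignaling box. Any $\pm1$ variables satisfy $\av{UU'}\leq1-|\av U-\av{U'}|$. Apply this inside the box to $(K_j,\pm U)$ and $(K_{j+N},\mp U)$, where $U$ is any setting of the partner. Adding the two bounds gives
\begin{equation}
|\av{O_jU}|\leq1-\tfrac12|\av{K_j}+\av{K_{j+N}}| ,
\label{mono}
\end{equation}
a form of the standard trade-off between bias and nonlocality \cite{BKP}.

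\emph{Inequality \eqref{J1}.} Suppose $A$ is alone. In a nonsignaling box, for any outcomes $b,c$,
\[
bc\,\av{O_0O_0}=\sum_{j,l=0}^1(-1)^{j+l}P(bc|K_jK_l),
\]
so $|\av{O_0O_0}|\leq4P(bc|TT)$. If $Z^A=+1$, the first term on the right of Eq.~\eqref{J1} already bounds the left side. If $Z^A=-1$, the next two terms do.

Suppose $B$ is alone. If $O_0^B=0$, the left side vanishes. Otherwise the outcome of $T^B$ is uniform. Write $q_{ac}=P(ac|Z^AT^C)$. By Eq.~\eqref{mono}, the left side is at most $1-|\av{T^C}|\leq\min\{1,2(q_{+-}+q_{--})\}$. The first five terms on the right sum to $2q_{+-}+q_{--}+q_{-+}$, plus $q_{--}$ if $Z^B=+1$ and plus $q_{++}$ if $Z^B=-1$. This is at least $2(q_{+-}+q_{--})$ in the first case and at least $1$ in the second. The case where $C$ is alone is symmetric.

\emph{Inequalities \eqref{J2} and \eqref{J3}.} By symmetry let $A$ be alone. Any sequence in $[-1,1]$ with $s_{j+N}=-s_j$ obeys
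\begin{equation}
\sum_{j=0}^{N-1}|s_j+s_{j+1}|\leq2N-2 .
\label{chain}
\end{equation}
Indeed, by convexity we may take $s_j=\pm1$, and then the sequence changes sign at least once.

Let $\nu$ be the fraction of indices with $O^A_j=0$, and put $x=|\av{Z^B}|$ and $t=|\av{T^C}|$. Since $|T^A|\leq\nu$,
\[
\av{Z^AT^C}+\av{Z^BT^C}+\av{T^AZ^B}\leq t+1-|x-t|+\nu x .
\]
Call the left side $L$. Next,
\[
W_A\leq\frac1{2N}\sum_{j=0}^{N-1}|O^A_j+O^A_{j+1}|\leq\min\Big\{1-\nu,\,1-\frac1N\Big\}.
\]
Using antiperiodicity to reindex the sum, and then Eqs.~\eqref{mono} and \eqref{chain},
\[
W_C=\frac1{2N^2}\sum_{j,l=0}^{N-1}(E^A_{-j-l}+E^A_{1-j-l})\av{E^B_lO^C_j}\leq\Big(1-\frac1N\Big)(1-t).
\]
For $N=3$ we have $\nu x+W_A\leq(2+x)/3$, so
\[
L+W_A+2W_C\leq3+\tfrac13(x-t)-|x-t|\leq3 .
\]
For $N=2$ we have $\nu x+2W_A\leq1+x/2$, so
\[
L+2W_A+4W_C+\tfrac12\av{Z^AZ^B}+\tfrac14\av{Z^BZ^C}\leq\tfrac{17}4+(x-t)-|x-t|\leq\tfrac{17}4 .
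\]
Adding to each bound its image under $B\leftrightarrow C$ and dividing by $6$ gives Eqs.~\eqref{J2} and \eqref{J3}.

\section{}
\label{appB}

In Appendix B of Ref.~\cite{Source}, $I_{10}^{\max}$ is the optimal value of a function $\tilde I_{10}$ of two angles $\vartheta_0,\vartheta_1$. With $z=-\cos\vartheta_1$ and $D$ from Eq.~\eqref{D}, that function can be written as
\[
6\tilde I_{10}=6+4D(z)-4\sin^2\theta\,(1-z^2)+\big(B\sin\vartheta_0-A\cos\vartheta_0-A\big),
\]
where $A=4z+(2-6z^2)\cos2\theta$ and $B=2S(1-z^2)$. For $0<\theta<15^\circ$ the optimum reported there has $1/2<z<1$. In this range
\[
A-2\cos^2\theta\,(1-z^2)=4z(1-z)+(1-\cos2\theta)(5z^2-1)>0 .
\]
Hence the last bracket is at most $\sqrt{A^2+B^2}-A\leq B^2/(2A)<4\sin^2\theta\,(1-z^2)$. Therefore $I_{10}^{\max}<1+\frac23\max_zD(z)=1/p_1$.

\section{}
\label{appC}

We prove Lemma 1. For $u=1$ we follow Krivine's scheme \cite{Krivine}, with a trigonometric profile in place of his cubic one. For small $u$ we use the planar version of the model of Gisin and Gisin \cite{GG}.

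Let $s(x)=\operatorname{sgn}\cos x$. Let $g(x)=s(x)$ where $|\cos x|\geq1/\sqrt2$, and $g(x)=2\cos x\,|\sin x|$ elsewhere. The mean of $|g|$ is $\frac12+\frac1\pi<0.82$. Both functions contain only the harmonics $\cos kx$ with odd $k$. Integration by parts gives their coefficients,
\[
s_k=\frac{4(-1)^{(k-1)/2}}{\pi k},\qquad
g_k=s_k\int_0^{\pi/4}2\cos2t\cos kt\,dt=s_k\,\frac{4\cos(k\pi/4)}{4-k^2}.
\]
Their convolution is $\Phi(x)=\frac1{2\pi}\int_0^{2\pi}s(t)g(x-t)\,dt=\frac12\sum_ks_kg_k\cos kx$. With $\Lambda(x)=\cos x/\sqrt2$, this can be rearranged as
\begin{equation}
\Lambda(x)=q_1\Phi(x)+\sum_{k=3,5,\dots}q_k\chi_k\Lambda(kx),\qquad
q_1=\frac{3\pi^2}{32},\quad q_k=\frac3{k^2(k^2-4)},
\label{renew}
\end{equation}
where $\chi_k=\sqrt2\cos(k\pi/4)=\pm1$. The $q_k$ form a probability distribution, since
\[
\sum_{k=3,5,\dots}q_k=\frac34\sum_{k=3,5,\dots}\Big(\frac1{k^2-4}-\frac1{k^2}\Big)=\frac34\Big(\frac13-\frac{\pi^2}8+1\Big)=1-q_1 .
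\]
Draw odd integers independently from this distribution until $1$ appears. Let $J$ be their product and $\chi$ the product of their signs $\chi_k$. Iterating Eq.~\eqref{renew} gives $\Lambda(x)=\E[\chi\Phi(Jx)]$, because the remainder after $d$ steps is at most $(1-q_1)^d$.

Let $t$ be uniform on $[0,2\pi)$, let $\epsilon$ be a fair sign, and set
\[
h(\alpha)=\epsilon\,s(J\alpha+t),\qquad f(1,\beta)=\epsilon\chi\,g(J\beta-t).
\]
This proves Eq.~\eqref{planar} for $u=1$.

For $u\leq u_0=3\sqrt2\pi/16$, set $f(u,\beta)=\epsilon(u/u_0)\cos(\beta-t)$ if $J=1$, and $f(u,\beta)=0$ otherwise. Then $\E|f|=q_1(u/u_0)(2/\pi)=u/\sqrt2$, and $\E[hf]$ equals this number times $\cos(\alpha+\beta)$.

For $u_0<u<1$, interpolate $f$ linearly in $u$. The correlation stays correct. The function $\E|f|$ is convex in $u$, and it lies below $1.375u-0.555$ at both ends of the interval, since $3\pi/16<0.59<1.375u_0-0.555$. This completes the proof.

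\section{}
\label{appD}

We prove Lemma 2. Put
\[
M_\lambda=\max\{|Y|,|G|\}=\tfrac12\big(|Y+G\sigma|+|Y-G\sigma|\big).
\]
By (c), $\overline{M_\lambda}\leq1$. Define
\[
X_\lambda=M_\lambda+(X-\E M_\lambda)\,\frac{1-\overline{M_\lambda}}{1-\E\overline{M_\lambda}} .
\]
If the denominator vanishes, then $X=\E M_\lambda$ and we drop the second term. By (b), $X_\lambda\geq M_\lambda$. Moreover $\overline{X_\lambda}=1$, $\E X_\lambda=X$, and $X_\lambda$ does not depend on $\epsilon$.

Consider the two functions
\[
H^-=|Y+G\sigma|-X_\lambda,\qquad H^+=X_\lambda-|Y-G\sigma| .
\]
We have $H^-\leq H^+$ pointwise, and (c) gives $\overline{H^-}\leq0\leq\overline{H^+}$. Let $H_\lambda$ be their convex combination with $\overline{H_\lambda}=0$. Reversing $\epsilon$ maps $H^\pm$ to $-H^\mp$, so $H_\lambda$ is odd in $\epsilon$. For $\omega=\pm1$, the function
\[
\Pi_{\lambda,\omega}=X_\lambda+G\sigma+\omega(Y+H_\lambda)
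\]
is nonnegative and has average $1+\omega\overline Y$.

The parties share $\lambda$ and an independent sign $\omega$ with mean $\overline Y$. This is allowed because $\overline Y$ does not depend on the settings. The group outputs a string with probability proportional to $\Pi_{\lambda,\omega}$. The lone party outputs $a=\pm1$ with mean
\begin{equation}
F+\omega v_\lambda,\qquad v_\lambda=v\,\frac{1-|F|}{1-\E|F|},
\label{lone}
\end{equation}
where $v_\lambda=0$ if $v=0$. By (a), this mean lies in $[-1,1]$. Averaging over $\omega$ gives
\[
2^nP=\E\big[(1+aF)(X_\lambda+G\sigma)+a\,v_\lambda(Y+H_\lambda)\big].
\]
The terms $G\sigma$, $FX_\lambda$ and $v_\lambda H_\lambda$ are odd in $\epsilon$ and average to zero. What remains is Eq.~\eqref{out}.

\section{}
\label{appE}

It remains to check (c) for the three strategies with $Y\neq0$. In each of them $|G|\leq R$, so by convexity it suffices to prove $\overline{|Y\pm R\sigma|}\leq1$. Equivalently, every $\pm1$-valued function $s$ of the group's outcomes must satisfy
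\begin{equation}
\overline{sY}+R\,|\overline{s\sigma}|\leq1 .
\label{sign}
\end{equation}
We number the members of the group $1,2,\dots$

\emph{Three qubits.} Here $Y=\mu(1+\zeta_1\zeta_2)+k(\zeta_1+\zeta_2)$. For $s=\pm1$, $\pm a_i$ and $\pm a_1a_2$, Eq.~\eqref{sign} follows from $\mu,k\leq1$ and $|z_1z_2|+r_1r_2\leq1$. Up to relabeling of outcomes, the other eight functions are $\pm(-1+a_1+a_2+a_1a_2)/2$. For these it suffices that
\[
\mu(1-z_1z_2)+k|z_1+z_2|+R\leq2 .
\]
Put $x=|z_1+z_2|/2$ and $d=|z_1-z_2|/2$. Then $z_1z_2=x^2-d^2$ and $R\leq1-x^2-d^2$. By Eq.~\eqref{range}, the left side is at most
\[
(1+\mu)(1-x^2)+2kx\leq1.266+\frac{0.89^2}{1.266}<1.9 .
\]

\emph{Four qubits.} The functions $Y\pm R\sigma$ are odd under reversal of all outcomes, so we may take $s$ odd. There are 16 odd functions. For $s=\pm a_i$ and $s=\pm\sigma$, Eq.~\eqref{sign} follows from $y\leq1$ and $|z_1z_2z_3|+R\leq1$. The other eight are, up to relabeling, the majority function $(a_1+a_2+a_3-\sigma)/2$. For it we need
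\[
y(z_1+z_2+z_3)-z_1z_2z_3+R\leq2 .
\]
The left side is at most $y\Omega+1-y$, where $\Omega=z_1+z_2+z_3-z_1z_2z_3+R$. We show that $\Omega\leq3/\sqrt2$, which gives $y\Omega+1-y<1.93$.

Renumber so that $u=z_1z_2\geq0$, and put $d=|z_1+z_2|\geq2\sqrt u$. Since $r_1^2r_2^2=(1+u)^2-d^2$, the Cauchy-Schwarz inequality in $(z_3,r_3)$ gives
\[
\Omega\leq d+\sqrt{2+2u^2-d^2}.
\]
If $u\leq1/3$, this is at most $2\sqrt{1+u^2}<3/\sqrt2$. If $u>1/3$, then $2\sqrt u\geq\sqrt{1+u^2}$, so the bound decreases with $d$. It is then at most $2\sqrt u+\sqrt2(1-u)\leq3/\sqrt2$.

\emph{Five or more qubits.} Take $Y$ from Eq.~\eqref{first}. If $R=0$, then $\overline{|Y|}\leq y\leq1$. Otherwise $Q^\pm=Re^{\pm x}$ with $x=\sum_ia_i\operatorname{artanh}z_i$. Thus $Y=yR\sinh x$ and $R\,\overline{\cosh x}=1$. It suffices to find an odd function $\psi$ such that
\begin{equation}
|y\sinh x+\tau|\leq\cosh x+\tau\psi(x)\quad(\tau=\pm1),\qquad\overline{\sigma\psi(x)}=0 .
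\label{psi}
\end{equation}
Setting $\tau=\pm\sigma$, multiplying by $R$ and averaging then gives the claim.

For $n=5$ we have $y=1$, and we take $\psi=\tanh$. The inequality follows from
\[
|\sinh x+\tau|\leq\frac12\Big[\cosh x+\frac{(\sinh x+\tau)^2}{\cosh x}\Big]=\cosh x+\tau\tanh x .
\]
The average vanishes because, under reversal of all four outcomes, $\sigma$ is even and $\psi(x)$ is odd.

For $n\geq6$ we have $y=15/17$, and we take $\psi(x)=y(x-x^3/18)$. This has degree at most $3$ in the outcomes, whereas $\sigma$ has degree at least $5$, so the average vanishes. By symmetry, the inequality in Eq.~\eqref{psi} need only be checked for $x\geq0$. There it amounts to
\[
\psi\leq\cosh x-1+y\sinh x,\qquad\psi\leq1+\cosh x-y\sinh x,\qquad\psi\geq1+y\sinh x-\cosh x .
\]
The first holds because $\psi\leq yx$. The second holds because
\[
\psi\leq\frac{2\sqrt6}3\,y<\frac{25}{17}=1+\sqrt{1-y^2}\leq1+\cosh x-y\sinh x .
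\]
For the third we use $e^{-x}\geq(2-x)/(2+x)$ and the series of $\sinh x$:
\begin{align*}
\psi-1-y\sinh x+\cosh x&=(e^{-x}-1+x)+\tfrac2{17}(\sinh x-x)-\tfrac5{102}x^3\\
&\geq x^3\Big[\frac1{x(2+x)}+\frac{x^2}{1020}-\frac1{34}\Big].
\end{align*}
The two positive terms in the bracket sum to at least $1/24$ for $x\leq4$, at least $1/48+16/1020$ for $4\leq x\leq6$, and at least $36/1020$ for $x\geq6$. Each of these exceeds $1/34$, which completes the proof.

\end{document}
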